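\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gc}{\gamma}
\newcommand{\gl}{\lambda}
\newcommand{\gm}{\mu}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ab}{_{\ga,\gb}}
\newcommand{\lm}{_{\gl,\gm}}
\newcommand{\sK}{_{\mathrm{K}}}
\newcommand{\sH}{_{\mathrm{H}}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ssvt}{SSVT}
\DeclareMathOperator{\st}{SSYT}

\title{A Short Proof of Kreiman's Restriction Formulas\\
for Schubert Classes of the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
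\maketitle

\begin{abstract}
We give an elementary proof of Kreiman's tableau formulas for the
fixed point restrictions of Grassmannian Schubert classes, in
equivariant K-theory and in equivariant cohomology. Both sides of the
K-theory formula satisfy the same recursion under removal of a corner
from a Young diagram. On the geometric side, we derive this recursion
from one step of Gaussian elimination, assuming nothing about the
ideals or the singularities of Schubert varieties.
\end{abstract}

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

Let $T\subset GL_n(\bC)$ be the diagonal torus. Two $d$-element
subsets $\ga,\gb$ of $\{1,\ldots,n\}$ determine a Schubert variety
$X_\ga$ and a $T$-fixed point $e_\gb$ in the Grassmannian $Gr_{d,n}$.
Pulling back the structure sheaf and the fundamental class of $X_\ga$
to this point gives
\begin{align*}
[X_\ga]\sK|_{e_\gb}&\in K_T^*(e_\gb)=\bC[t_1^{\pm1},\ldots,t_n^{\pm1}],\\
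[X_\ga]\sH|_{e_\gb}&\in H_T^*(e_\gb)=\bC[t_1,\ldots,t_n].
\end{align*}
Kreiman \cite[Proposition 2.2]{Kr} found positive formulas for these
elements, the first as a sum over set-valued tableaux in the sense of
Buch \cite{Bu}, the second as a sum over Young tableaux. The purpose
of this paper is to prove both formulas by linear algebra and
induction.

Several proofs are known. The original one starts from a Gr\"obner
degeneration of Kodiyalam-Raghavan \cite{Ko-Ra} and Kreiman-Lakshmibai
\cite{Kr-La}, which rests on standard monomial theory and a variant of
the RSK correspondence. It then converts families of paths into
tableaux and evaluates an inclusion-exclusion sum. Graham and Kreiman
\cite{Gr-Kr} start instead from the formula of Graham \cite{Gr} and
Willems \cite{Wi}, and pass through fully commutative permutations and
excited Young diagrams, as Ikeda and Naruse \cite{Ik-Na} had done in
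cohomology. A third route goes through the flagged set-valued tableaux
of Knutson, Miller, and Yong \cite{Kn-Mi-Yo}; see Woo-Yong
\cite{Wo-Yo} and Li-Yong \cite{Li-Yo}. It uses Fulton's theorem
\cite{Fu} on the ideals of matrix Schubert varieties, together with
Gr\"obner bases and subword complexes.

Each of these proofs combines a substantial theorem about Schubert
varieties with a translation between combinatorial models. The proof
below needs neither. It goes directly from the incidence conditions
defining $X_\ga$ to the tableaux.

\subsection*{The Recursion}

The recursion we use is the Grassmannian case of one due to Kostant
and Kumar \cite{Ko-Ku}; see \cite[Theorem 1]{Kn}. It contains the
geometric difficulty of the problem, so we prove it in full. As
explained in \cite{Kn}, its usual proof for structure sheaves requires
that Schubert varieties have rational singularities. Knutson
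\cite{Kn} gives another proof, using a theorem on automatically
reduced degenerations. The matching recursion for tableaux is easy,
and is in the spirit of the vertex decompositions of
\cite{Kn-Mi-Yo,Kn-Mi-Yo2}.

\subsection*{Leading Coefficients}

Near $e_\gb$, the variety $X_\ga$ is given by rank conditions on an
array in the shape of a Young diagram. We filter its coordinate ring
by the degree in a corner variable. This is the geometric vertex
decomposition of \cite{Kn-Mi-Yo} and \cite{Kn}, the closest
predecessors of our argument. The same induction on a corner, with
bordered minors, occurs in the liaison method of Gorla, Migliore, and
Nagel \cite{Go-Mi-Na} (see also Neye \cite{Ne}), which keeps track of
heights, unmixedness, and the Cohen-Macaulay property. Pivoting on an
entry is a classical tool for determinantal rings \cite{Br-Ve}.

Our simplification is to treat the ideal of minors and the vanishing
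ideal together. Bordered minors bound the leading coefficients of the
first from below. Explicit points of the variety bound the leading
coefficients of the second from above. By induction the two bounds
agree. This yields the recursion and, at the same time, the known
equality of the two ideals.

\vspace{1em}

Section \ref{s.results} states the formulas, and Section
\ref{s.affine} recalls the two general facts on equivariant classes
that we need. Section \ref{s.class} deduces the formulas from two
lemmas, which are the geometric and the combinatorial forms of the
recursion. These are proved in Sections \ref{s.leading} and
\ref{s.tableaux}.

\section{Statement of Results}\label{s.results}

Fix $0<d<n$. We keep the notation of \cite{Kr}. Thus $I_{d,n}$
consists of the subsets $\ga=\{\ga(1)<\cdots<\ga(d)\}$ of
$\{1,\ldots,n\}$, and $\ga'=\{\ga'(1)<\cdots<\ga'(n-d)\}$ is the
complement of $\ga$. The partition $\pi(\ga)$ has parts
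\[
\pi(\ga)_i=\ga(d+1-i)-(d+1-i),\qquad 1\leq i\leq d,
\]
and $l(\ga)=|\pi(\ga)|$ is their sum. The \textbf{Young diagram} of a
partition $\gl$ is $D_\gl=\{(i,j)\mid 1\leq j\leq\gl_i\}$, drawn in
matrix coordinates. A \textbf{corner} of $D_\gl$ is a box with no box
to its right or below it.

Let $e_1,\ldots,e_n$ be the standard basis of $\bC^n$, and put
$e_\ga=\Span\{e_a\mid a\in\ga\}$ and
$F_i=\Span\{e_{n-i+1},\ldots,e_n\}$. The \textbf{Schubert variety}
\[
X_\ga=\{V\in Gr_{d,n}\mid \dim(V\cap F_i)\geq\dim(e_\ga\cap F_i)
\text{ for all }i\}
\]
carries its reduced structure. It has codimension $l(\ga)$.

A \textbf{semistandard set-valued tableau} of shape $\gl$ places a
finite nonempty set of positive integers in each box of $D_\gl$, so
that any choice of one integer per box is weakly increasing along rows
and strictly increasing down columns. An \textbf{entry} is an
occurrence of an integer $x$ in a box, and we write $(r(x),c(x))$ for
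that box. We call
\[
(x,\ x+c(x)-r(x))
\]
the \textbf{site} of the entry. Both coordinates are positive, since
$x\geq r(x)$. The tableau is \textbf{on} $\gm=(\gm_1,\ldots,\gm_d)$ if
all its sites belong to $D_\gm$, that is, if $x\leq d$ and
$x+c(x)-r(x)\leq\gm_x$ for every entry. Let $\ssvt\lm$ be the set of
such tableaux, and $\st\lm$ the subset of those with one entry in each
box.

\begin{prop}[Kreiman]\label{p.main}
For $\ga,\gb\in I_{d,n}$, with $\gl=\pi(\ga)$ and $\gm=\pi(\gb)$,
\begin{align*}
\text{\rm(i)}\quad [X_\ga]\sK|_{e_\gb}
&=(-1)^{l(\ga)}\sum_{S\in\ssvt\lm}\ \prod_{x\in S}
\left(\frac{t_{\gb(d+1-x)}}{t_{\gb'(x+c(x)-r(x))}}-1\right),\\
\text{\rm(ii)}\quad [X_\ga]\sH|_{e_\gb}
&=\sum_{S\in\st\lm}\ \prod_{x\in S}
\left(t_{\gb(d+1-x)}-t_{\gb'(x+c(x)-r(x))}\right).
\end{align*}
\end{prop}

\begin{ex}\label{ex.small}
In $Gr_{2,4}$, take $\ga=\{1,3\}$ and $\gb=\{3,4\}$, so $\gl=(1,0)$
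and $\gm=(2,2)$. The single box of $D_\gl$ can hold $\{1\}$, $\{2\}$,
or $\{1,2\}$. Formula (i) gives
\[
-\left(\frac{t_4}{t_1}-1\right)-\left(\frac{t_3}{t_2}-1\right)
-\left(\frac{t_4}{t_1}-1\right)\left(\frac{t_3}{t_2}-1\right)
=1-\frac{t_3t_4}{t_1t_2},
\]
and formula (ii) gives $(t_4-t_1)+(t_3-t_2)$.
\end{ex}

\begin{rem}
The part $\gm_i$ counts the elements of $\gb'$ smaller than
$\gb(d+1-i)$. Hence
\begin{equation}\label{e.diagram}
D_\gm=\{(i,j)\mid \gb'(j)<\gb(d+1-i)\}.
\end{equation}
All the factors above therefore have the form $t_b/t_a-1$ or $t_b-t_a$
with $b>a$. This is the positivity observed in \cite{Kr}.
\end{rem}

\section{Equivariant Classes and Characters}\label{s.affine}

Let $T$ act on an affine space $V$ whose coordinate functions have
weights $\chi_1,\ldots,\chi_N$ lying in an open half-space. For a
closed $T$-stable subset $Y\subset V$, let $\Char(\bC[Y])$ be the
multigraded Hilbert series of its coordinate ring. Then
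\begin{equation}\label{e.char}
[Y]\sK|_0=\Char(\bC[Y])\prod_{i=1}^N(1-\chi_i).
\end{equation}
Indeed, both sides are the alternating sum of the weights of the
generators in a finite graded free resolution of $\bC[Y]$ over
$\bC[V]$ (see \cite[Chapter 8]{Mi-St}). The right side is unchanged if
$Y$ and $V$ are both multiplied by the same affine space.

To pass to cohomology we use the Chern character, which is a ring
homomorphism commuting with pullback. If $X$ is a subvariety of
codimension $c$ in a smooth projective variety, then the component of
$\ch(\cO_X)$ in $H^{2c}$ is the class of $X$
\cite[Example 15.2.16]{Fu2}. Applied to the finite-dimensional
approximations of the Borel construction, this gives
\begin{equation}\label{e.chern}
[X_\ga]\sH|_{e_\gb}=\text{the part of degree $l(\ga)$ of }
\ch\bigl([X_\ga]\sK|_{e_\gb}\bigr).
\end{equation}
With the sign convention of \cite{Kr}, the map $\ch$ here is the
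substitution $t_i\mapsto\exp(-t_i)$.

\section{The Class of a Schubert Variety}\label{s.class}

From now on $\gl=\pi(\ga)$ and $\gm=\pi(\gb)$. We do not assume that
$D_\gl\subset D_\gm$.

\subsection*{Reduction to Rank Conditions}

For $\gc\in I_{d,n}$ and $0\leq m\leq n$, write
$\gc[m]=|\gc\cap\{1,\ldots,m\}|$. Define
\begin{equation}\label{e.blocks}
B_m=\{1,\ldots,d-\gb[m]\}\times\{1,\ldots,m-\gb[m]\},\qquad
\rho_m=\ga[m]-\gb[m].
\end{equation}
The rectangle $B_m$ consists of the pairs $(i,j)$ with
$\gb'(j)\leq m<\gb(d+1-i)$, so it lies in $D_\gm$ by
(\ref{e.diagram}). For an array $M\in\bC^{D_\gm}$, the \textbf{block}
$M_m$ is the matrix obtained by restricting $M$ to $B_m$. Set
\[
Z\ab=\{M\in\bC^{D_\gm}\mid \rk M_m\leq\rho_m\text{ for }0\leq m\leq n\}.
\]
A block with no rows or no columns has rank $0$. If some $\rho_m$ is
negative, then $Z\ab$ is empty.

Let $y_{ij}$ be the coordinates on $\bC^{D_\gm}$. Give $y_{ij}$ the
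weight $z_{ij}=\xi_i\eta_j$, where the $\xi_i$ and $\eta_j$ are
indeterminates which do not depend on $\gb$. Since $Z\ab$ is stable
under scaling rows and columns, its coordinate ring is graded by these
weights. Define
\begin{align*}
K\ab&=\Char(\bC[Z\ab])\prod_{(i,j)\in D_\gm}(1-z_{ij}),\\
G\ab&=(-1)^{|\gl|}\sum_{S\in\ssvt\lm}\ \prod_{x\in S}
\bigl(z_{x,\,x+c(x)-r(x)}-1\bigr).
\end{align*}

\begin{lem}\label{l.chart}
The substitution $\xi_i=t_{\gb(d+1-i)}$, $\eta_j=t_{\gb'(j)}^{-1}$
takes $K\ab$ to $[X_\ga]\sK|_{e_\gb}$.
\end{lem}
\begin{proof}
A point $V$ of the standard affine chart centered at $e_\gb$ is the
column span of a unique $n\times d$ matrix, with columns indexed by
$\gb$, whose rows indexed by $\gb$ form the identity matrix. Let
$y_{ij}$ be the entry in row $\gb'(j)$ and column $\gb(d+1-i)$. These
functions are coordinates on the chart. Their weights
$t_{\gb(d+1-i)}/t_{\gb'(j)}$ lie in an open half-space, as $\gb$ and
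$\gb'$ are disjoint.

The first $m$ rows of the matrix have rank $d-\dim(V\cap F_{n-m})$.
Thus $V\in X_\ga$ if and only if this rank is at most $\ga[m]$ for all
$m$. Among these rows are $\gb[m]$ rows of the identity matrix. Using
them to clear their columns, we see that the rank equals
$\gb[m]+\rk(y_{ij})_{(i,j)\in B_m}$. So $X_\ga$ meets the chart in the
product of $Z\ab$ with the affine space on the coordinates outside
$D_\gm$. Now apply (\ref{e.char}).
\end{proof}

\subsection*{Reduction to a Smaller Diagram}

Call $k\in\{1,\ldots,n-1\}$ a \textbf{descent} of $\gc\in I_{d,n}$ if
$k\notin\gc$ and $k+1\in\gc$. If $k+1=\gc(d+1-i)$, then row $i$ of
$D_{\pi(\gc)}$ has length $k-d+i$, and replacing $k+1$ by $k$ shortens
that row by one. Consequently $k$ is a descent of $\gc$ exactly when
$D_{\pi(\gc)}$ has a corner $(i,j)$ with $j-i=k-d$, and the
replacement then removes this corner.

Suppose that $D_\gm\neq\emptyset$. Choose a corner $(p,q)$ of $D_\gm$,
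and put
\[
k=d+q-p,\qquad z=z_{pq}.
\]
For $\gc\in I_{d,n}$, let $\bar\gc$ be obtained by replacing $k+1$ by
$k$ if $k$ is a descent of $\gc$, and let $\bar\gc=\gc$ otherwise.
Write $\bar\gl=\pi(\bar\ga)$ and $\bar\gm=\pi(\bar\gb)$. Then
$D_{\bar\gm}=D_\gm\setminus\{(p,q)\}$, and $D_{\bar\gl}$ is $D_\gl$
without its corner on the diagonal $j-i=q-p$, if there is such a
corner. The next two lemmas are proved in Sections \ref{s.leading} and
\ref{s.tableaux} respectively.

\begin{lem}\label{l.K}
$K\ab=(1-z)\,K_{\bar\ga,\bar\gb}+z\,K_{\ga,\bar\gb}$.
\end{lem}

\begin{lem}\label{l.G}
$G\ab=(1-z)\,G_{\bar\ga,\bar\gb}+z\,G_{\ga,\bar\gb}$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{p.main}]
(i) Suppose first that $D_\gm=\emptyset$, so $\gb=\{1,\ldots,d\}$. If
$\ga=\gb$, then $Z\ab$ is a point and the only tableau is the empty
one, so $K\ab=G\ab=1$. If $\ga\neq\gb$, then $\rho_d<0$ and there are
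no tableaux, so $K\ab=G\ab=0$. By Lemmas \ref{l.K} and \ref{l.G} and
induction on $|\gm|$, we have $K\ab=G\ab$ for all $\ga,\gb$. Lemma
\ref{l.chart} turns this into (i).

(ii) We have $\ch(t_b/t_a-1)=-(t_b-t_a)+\text{higher terms}$. Hence
the Chern character of the summand of $S$ in (i) begins in degree
equal to the number of entries of $S$. This number is at least
$l(\ga)$, with equality exactly for $S\in\st\lm$. For those $S$ the
$l(\ga)$ minus signs cancel the factor $(-1)^{l(\ga)}$, and (ii)
follows from (\ref{e.chern}).
\end{proof}

\section{Leading Coefficients at a Corner}\label{s.leading}

This section contains the proof of Lemma \ref{l.K}. Abbreviate
\[
Z=Z\ab,\qquad Z_0=Z_{\bar\ga,\bar\gb},\qquad Z_1=Z_{\ga,\bar\gb}.
\]

\subsection*{The Three Varieties}

Since $k\notin\gb$ and $k+1=\gb(d+1-p)$, we have
$\gb[k-1]=\gb[k]=d-p$ and $\gb[k+1]=d-p+1$. By (\ref{e.blocks}), the
blocks of an array $M\in\bC^{D_\gm}$ near the corner are
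\[
M_{k-1}=\begin{pmatrix}C\\ v\end{pmatrix},\qquad
M_k=\begin{pmatrix}C&u\\ v&y\end{pmatrix},\qquad
M_{k+1}=\begin{pmatrix}C&u\end{pmatrix},
\]
where $C$ has size $(p-1)\times(q-1)$ and $y=y_{pq}$. For $m<k$ the
block $M_m$ has at least $p$ rows and fewer than $q$ columns. For
$m>k$ it has fewer than $p$ rows and at least $q$ columns. In
particular, only $M_k$ involves $y$.

Passing from $\gc$ to $\bar\gc$ does not change $\gc[m]$ for
$m\neq k$. So the rank conditions with $m\neq k$ are the same for $Z$,
$Z_0$, and $Z_1$. We call them the \textbf{common conditions}. Next,
\begin{equation}\label{e.rho}
\rho_{k-1}=\rho_k-|\ga\cap\{k\}|,\qquad
\rho_{k+1}=\rho_k-|\ga'\cap\{k+1\}|.
\end{equation}
Thus $\min(\rho_{k-1},\rho_{k+1})$ is $\rho_k$ if $k$ is a descent of
$\ga$, and is $\rho_k-1$ otherwise. In both cases it equals
$\bar\ga[k]-\bar\gb[k]$. The $k$-th block for $\bar\gb$ is $C$, so the
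remaining conditions are
\begin{equation}\label{e.three}
\begin{aligned}
\rk M_k&\leq\rho_k&&\text{for }Z,\\
\rk C&\leq\min(\rho_{k-1},\rho_{k+1})&&\text{for }Z_0,\\
\rk C&\leq\rho_k-1&&\text{for }Z_1.
\end{aligned}
\end{equation}

\subsection*{Comparison of Ideals}

Let $I\ab$ be the ideal of all polynomials vanishing on $Z\ab$. Let
$J\ab\subset I\ab$ be the ideal generated by the minors of size
greater than $\rho_m$ of $(y_{ij})_{(i,j)\in B_m}$, for
$0\leq m\leq n$. Here every matrix has one minor of size $0$, equal to
$1$. Put $A=\bC[y_{ij}\mid(i,j)\in D_{\bar\gm}]$. Write
$J\subset I\subset A[y]$ for the two ideals attached to $Z$, and
$J_s\subset I_s\subset A$ for those attached to $Z_s$, $s=0,1$.

For an ideal $H\subset A[y]$ and $e\geq0$, let $L_e(H)$ be the set of
coefficients of $y^e$ in the elements of $H$ of degree at most $e$ in
$y$. It is an ideal of $A$. We have $L_0(H)=H\cap A$, and
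multiplication by $y$ shows that $L_e(H)\subset L_{e+1}(H)$.

\begin{lem}\label{l.bounds}
For $e\geq0$ and $s=\min(e,1)$,
\[
J_s\subset L_e(J)\subset L_e(I)\subset I_s.
\]
\end{lem}
\begin{proof}
The middle inclusion holds because $J\subset I$.

\emph{The first inclusion.} The minors coming from the common
conditions lie in $L_0(J)$. They generate $J_0$, by (\ref{e.three})
and because $C$ is a submatrix of both $M_{k-1}$ and $M_{k+1}$. The
other generators of $J_1$ are the minors of $C$ of size at least
$\rho_k$. Border such a minor $g$ with row $p$ and column $q$. The
result is a minor of $M_k$ of size greater than $\rho_k$, and it has
the form $gy+h$ with $h\in A$. Hence $J_1\subset L_1(J)\subset L_e(J)$
for $e\geq1$.

\emph{The last inclusion.} Let $f=gy^e+(\text{lower powers of }y)$
belong to $I$, with $g\in A$. We first show, for every $e\geq0$, that
$g$ vanishes on $Z_1$. Given $M\in Z_1$ and $\tau\in\bC^*$, define
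$M^\tau\in\bC^{D_\gm}$ by
\[
M^\tau_k=\begin{pmatrix}C+\tau^{-1}uv&u\\ v&\tau\end{pmatrix},
\]
keeping the entries of $M$ outside $B_k$. On a block with $m<k$, this
adds multiples of row $p$ to the rows above it. On a block with $m>k$,
it adds multiples of column $q$ to the columns on its left. So the
common conditions still hold. Pivoting on $\tau$ gives
$\rk M^\tau_k=\rk C+1\leq\rho_k$. Thus $M^\tau\in Z$. As
$\tau\to\infty$, the entries of $M^\tau$ in $D_{\bar\gm}$ tend to
those of $M$, and therefore
\[
g(M)=\lim_{\tau\to\infty}\tau^{-e}f(M^\tau)=0.
\]

It remains to show that if $e=0$, so that $f=g$, then $g$ also
vanishes at each $M\in Z_0\setminus Z_1$. For such $M$,
(\ref{e.three}) and (\ref{e.rho}) give
\[
\rk C\geq\rho_k\geq\rho_{k+1}\geq\rk\begin{pmatrix}C&u\end{pmatrix}.
\]
Hence $u=Cw$ for some column vector $w$. Extend $M$ to $D_\gm$ by
setting $y=vw$. The last column of $M_k$ is then a combination of the
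others, so $\rk M_k=\rk M_{k-1}\leq\rho_{k-1}\leq\rho_k$. The extended
array lies in $Z$, and so $g(M)=0$.
\end{proof}

\begin{lem}\label{l.equal}
$I\ab=J\ab$ for all $\ga,\gb$.
\end{lem}
\begin{proof}
We use induction on $|\gm|$. If $D_\gm=\emptyset$, both ideals equal
$\bC$ when some $\rho_m$ is negative, and both are zero otherwise. If
$D_\gm\neq\emptyset$, then $J_0=I_0$ and $J_1=I_1$ by induction, so
Lemma \ref{l.bounds} gives $L_e(J)=L_e(I)$ for all $e$. The leading
term in $y$ of any element of $I$ can thus be cancelled by an element
of $J$. Repeating this until nothing is left shows that $I=J$.
\end{proof}

\subsection*{Proof of Lemma \ref{l.K}}

By Lemmas \ref{l.bounds} and \ref{l.equal}, $L_0(I)=I_0$ and
$L_e(I)=I_1$ for $e\geq1$. Filter $\bC[Z]=A[y]/I$ by the images of the
subspaces $A+Ay+\cdots+Ay^e$. The $e$-th successive quotient is
$A/L_e(I)$, with weights multiplied by $z^e$. Therefore
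\[
\Char(\bC[Z])=\Char(\bC[Z_0])+\frac{z}{1-z}\Char(\bC[Z_1]).
\]
Multiplying by $(1-z)\prod_{(i,j)\in D_{\bar\gm}}(1-z_{ij})$ gives the
lemma. \qed

\begin{ex}
In Example \ref{ex.small} we have $y=y_{22}$ and
$I=(y_{11}y-y_{12}y_{21})$. Here $L_0(I)=0$ and $L_e(I)=(y_{11})$ for
$e\geq1$, so $K\ab=(1-z_{22})+z_{22}(1-z_{11})=1-z_{11}z_{22}$.
\end{ex}

\section{Set-Valued Tableaux at a Corner}\label{s.tableaux}

We finish by proving Lemma \ref{l.G}. Since $(p,q)$ is a corner,
\begin{equation}\label{e.corner}
(p,q)\text{ is the only box $(i,j)$ of $D_\gm$ with }i\geq p
\text{ and }j\geq q.
\end{equation}

Suppose that an entry of $S\in\ssvt\lm$ has site $(p,q)$. It is then
an entry $p$ in a box $b$ on the diagonal $j-i=q-p$. An entry $x$ in
the box to the right of $b$ would have $x\geq p$ and site
$(x,x+q-p+1)$. An entry $x$ in the box below $b$ would have
$x\geq p+1$ and site $(x,x+q-p-1)$. Both contradict (\ref{e.corner}),
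so $b$ is a corner of $D_\gl$.

If $D_\gl$ has no corner on this diagonal, it follows that
$\ssvt\lm=\ssvt_{\gl,\bar\gm}$. Then $G\ab=G_{\ga,\bar\gb}$, which is
the assertion, because $\bar\ga=\ga$.

Otherwise let $b$ be the unique such corner. Divide $\ssvt\lm$ into
three classes according to the set $S_b$ in the box $b$.
\begin{enumerate}
\item The tableaux with $p\notin S_b$ are exactly the elements of
$\ssvt_{\gl,\bar\gm}$.
\item The tableaux with $S_b\supsetneq\{p\}$ map to
$\ssvt_{\gl,\bar\gm}$ by deleting $p$ from $S_b$.
\item The tableaux with $S_b=\{p\}$ map to $\ssvt_{\bar\gl,\bar\gm}$
by deleting the box $b$.
\end{enumerate}
The last two maps are bijections. Indeed, take a tableau on $\bar\gm$
of shape $\gl$ or $\bar\gl$. By (\ref{e.corner}), its entries in $b$
and in the box above $b$ are less than $p$, and its entries in the box
to the left of $b$ are at most $p$. Placing $p$ in $b$ therefore adds
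a new entry, with site $(p,q)$, and keeps the tableau semistandard.
This inverts both maps.

The deleted entry contributes the factor $z-1$, and deleting the box
changes the sign $(-1)^{|\gl|}$. Summing over the three classes,
\[
G\ab=G_{\ga,\bar\gb}+(z-1)\,G_{\ga,\bar\gb}-(z-1)\,G_{\bar\ga,\bar\gb}
=(1-z)\,G_{\bar\ga,\bar\gb}+z\,G_{\ga,\bar\gb},
\]
as required. \qed

\end{document}
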